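\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{maincor}[mainthm]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\Cone}{\operatorname{Cone}_\omega}
\newcommand{\cl}{\operatorname{cl}}

\title{Torsion of every order and abelian subgroups\\ of asymptotic cones of free groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $F$ be a non-abelian free group of finite rank with its bi-invariant word metric. We prove that an abelian group embeds in an asymptotic cone of $F$ if and only if it has cardinality at most the continuum. The only torsion previously known had order $2$. In particular, $\|g^n\|/\|g\|$ can be arbitrarily small for every $n\ge2$, which disproves the conjecture of K\k{e}dra, Libman and Nie that $\|g^3\|>\|g\|$. The cone also contains an isometric copy of every separable metric space. In contrast, the abelianization of $F^{\N}$ has no odd torsion, which answers a question of Bartholdi, Fialkovski and Ivanov.
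\end{abstract}

\section{Introduction}

Throughout, $F$ is a free group of finite rank at least $2$ with a fixed basis, and $\omega$ is any non-principal ultrafilter on $\N$. The norm $\|g\|$ is the least number of conjugates of basis elements and their inverses whose product is $g$. The asymptotic cone $\Cone(F)$ is the group of sequences $(g_s)$ with $\|g_s\|=O(s)$, modulo those with $\lim_\omega\|g_s\|/s=0$. The formula $\|(g_s)\|_\omega=\lim_\omega\|g_s\|/s$ gives it a complete bi-invariant metric \cite{CZ}.

\paragraph{Previous results.}
Nie \cite{Nie} showed that $\|g^2\|/\|g\|$ can be arbitrarily small. K\k{e}dra, Libman and Nie \cite{KLN} deduced that $\Cone(F)$ has elements of order $2$. They conjectured that cubes behave differently, namely that $\|g^3\|>\|g\|$ for all $g\ne1$. To our knowledge, no torsion of any other order was known in $\Cone(F)$.

For commutator length, Kharlampovich and Myasnikov \cite{KMgenus} proved that $\cl(g)$ cannot be bounded in terms of $\cl(g^2)$. Bartholdi, Fialkovski and Ivanov \cite[\S3.3]{BFI} asked whether the same happens for cubes.

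\paragraph{New results.}

\begin{mainthm}\label{A}
Let $A$ be an abelian group with a separable invariant metric, and let $\mu(a)$ be the distance from $a$ to $0$. Suppose that
\begin{equation}\label{hyp}
\mu(ja)\le\mu(a)\qquad\text{for all }a\in A,\ j\in\Z .
\end{equation}
Then there is an isometric homomorphism $A\to\Cone(F)$.
\end{mainthm}

Condition \eqref{hyp} holds for every invariant ultrametric, and for every invariant metric on a group of exponent $2$ or $3$.

\begin{maincor}\label{B}
\begin{enumerate}
\item An abelian group embeds in $\Cone(F)$ if and only if its cardinality is at most $2^{\aleph_0}$. Every countable abelian group embeds so that all its non-trivial elements have norm $1$.
\item For every $n\ge2$ there are $g_s\in F$ such that, for all $j\in\Z$,
\[
\lim_{s\to\infty}\frac{\|g_s^{\,j}\|}{s}=
\begin{cases}0&\text{if }n\mid j,\\ 1&\text{if }n\nmid j.\end{cases}
\]
In particular, the conjecture of \cite{KLN} is false.
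\item Every separable metric space embeds isometrically in $\Cone(F)$.
\end{enumerate}
\end{maincor}

Two geometric consequences follow from preprints that our proofs do not use. By \cite[Theorem 4.1]{Nie}, $\|g\|$ is the least area of a null-homotopy of an associated closed plane curve. So for every $n\ge2$, tracing a plane curve $n$ times can reduce this area by an arbitrarily large factor. By \cite[Theorem 1.5]{PS}, there is a bi-Lipschitz monomorphism from $(F_2,\|\cdot\|)$ to $\operatorname{Ham}(S^2)$ with Hofer's metric. So every abelian group of cardinality at most $2^{\aleph_0}$ embeds in $\Cone(\operatorname{Ham}(S^2))$.

The main tool is a way of transferring norms from virtually abelian groups to $F$. For an isometry $\gamma$ of $\R$, put $\ell_\R(\gamma)=\min_u|\gamma u-u|$. This is zero for a reflection. A \emph{line length} on a group $\Gamma$ is a function
\[
\ell=\sum_{j=1}^d\lambda_j\,\ell_\R\circ\rho_j ,
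\]
where $\lambda_j\ge0$ and the homomorphisms $\rho_j\colon\Gamma\to\operatorname{Isom}(\R)$ have discrete image. For any function $f\colon\Gamma\to[0,\infty)$, put
\[
f^\flat(g)=\inf\{f(g_1)+\dots+f(g_r) : r\ge0,\ g=g_1\cdots g_r\}.
\]

\begin{mainthm}\label{C}
Let $\ell$ be a line length on a countable group $\Gamma$. There is a homomorphism $\Phi\colon\Gamma\to\Cone(F)$ with $\|\Phi(g)\|_\omega=\ell^\flat(g)$ for all $g$.
\end{mainthm}

Here is how this yields odd torsion. The wreath product $\Z\wr(\Z/2)^m$ acts on one line for each non-trivial character of $(\Z/2)^m$. For the resulting line length, a function $f$ in the base group can be $\ell^\flat$-short only if some integer-valued function with twice the mean of $f$ has small Fourier $\ell^1$-norm. This fails when the mean of $f$ is very close to $1/3$. Yet $f$ can be chosen so that the sum of the values of $3f$ is within $2$ of $2^m$, and then $3f$ is short.

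The proofs of Theorems \ref{A} and \ref{C} are elementary. Our last result is a short deduction from the structure theory of equations over free groups. It shows that for odd $n$ the norms $\|g_s^n\|$ in Corollary \ref{B} cannot stay bounded, and it answers the question of \cite{BFI} quoted above.

\begin{mainthm}\label{D}
For all $n,k\ge1$ there is $B=B(F,n,k)$ such that for every $g\in F$:
\begin{enumerate}
\item if $\cl(g^n)\le k$, then $\cl(g^{\gcd(n,2)})\le B$;
\item if $n$ is odd and $\|g^n\|\le k$, then $\|g\|\le B$.
\end{enumerate}
In particular, every torsion element of the abelianization of $F^{\N}$ has order at most $2$.
\end{mainthm}

We do not decide whether $\cl(g^3)<\cl(g)$ can occur, nor whether every countable group embeds in $\Cone(F)$.

\section{Approximable seminorms}

A \emph{seminorm} on $\Gamma$ is a function $\nu\colon\Gamma\to[0,\infty)$ with $\nu(1)=0$, $\nu(gh)\le\nu(g)+\nu(h)$ and $\nu(g^{-1})=\nu(g)=\nu(hgh^{-1})$. Writing $[g,h]=ghg^{-1}h^{-1}$, we have
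\begin{equation}\label{basic}
\nu(uvw)\le\nu(uw)+\nu(v),\qquad \nu([g,h])\le2\nu(h).
\end{equation}
The zero set of $\nu$ is a normal subgroup, and $\nu$ is constant on its cosets.

Suppose $f\ge0$ is invariant under conjugation and inversion and $f(1)=0$. Then $f^\flat$ is the largest seminorm bounded above by $f$. For a surjective homomorphism $q$, lifting factorizations gives
\begin{equation}\label{lift}
(f\circ q)^\flat=f^\flat\circ q .
\end{equation}

\paragraph{Foldings.}
A \emph{weighted free group} is a free group on a countable basis whose letters $x$ have weights $w(x)>0$. Its norm $\|\cdot\|$ is defined as for $F$, except that a conjugate of $x^{\pm1}$ costs $w(x)$. A \emph{folding} of a word is a family of disjoint arcs in the half-plane above it, each joining a letter to an inverse letter. Its cost is the total weight of the unpaired letters.

We use the standard fact \cite{BGKM,Nie} that $\|g\|$ is the least cost of a folding of any given word representing $g$. Indeed, deleting the unpaired letters leaves a word representing $1$, so $\|g\|$ is at most the cost. Conversely, a product of conjugates of letters has an evident folding, and the least cost is unchanged by inserting or deleting a cancelling pair. When a pair is deleted, one joins the partners of its two letters if both have partners elsewhere.

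\paragraph{Approximability.}
Let $\Gamma$ be countable and let $\pi\colon P\to\Gamma$ be a surjection from a countable free group. Call a seminorm $\nu$ on $\Gamma$ \emph{approximable} if there are homomorphisms $\phi_k$ from $P$ to weighted free groups such that
\[
\|\phi_k(p)\|\longrightarrow\nu(\pi(p))\qquad\text{for all }p\in P .
\]
Every homomorphism from a free group to $\Gamma$ lifts through $\pi$. Hence the definition does not depend on $\pi$, and pullbacks of approximable seminorms are approximable. Conversely, a seminorm is approximable if its pullback under a surjection is. The zero seminorm is approximable, and approximability passes to positive multiples and to pointwise limits.

\begin{lemma}\label{realize}
If $\nu$ is approximable, there are homomorphisms $\psi_s\colon P\to F$, $s\in\N$, with $\|\psi_s(p)\|/s\to\nu(\pi(p))$ for all $p$. They induce a homomorphism $\Phi\colon\Gamma\to\Cone(F)$ with $\|\Phi(g)\|_\omega=\nu(g)$.
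\end{lemma}

\begin{proof}
Suppose first that a weighted free group has integer weights. The substitution $x\mapsto x_1\cdots x_{w(x)}$, by new letters of weight $1$, does not increase norms. It does not decrease them either. Given a factorization of an image into conjugates of letters, choose for each $x$ the letter $x_i$ used least often. Send this letter to $x$ and the other $x_j$ to $1$. This gives a factorization of the original element of no greater cost.

Next, as in \cite[Lemma 4.1]{KLN}, we pass from letters $x_1,x_2,\dots$ of weight $1$ to two basis elements $a,b$ of $F$. The substitution $x_i\mapsto b^{Ni}ab^{-Ni}$ does not increase norms. Consider a folding of an image word, of cost less than $N$. The subword under any arc has $b$-exponent sum of absolute value less than $N$. For an arc joining $a$-letters that come from $x_i^{\pm1}$ and $x_j^{\mp1}$, this sum is $N(j-i)$, so $i=j$. The $a$-arcs therefore fold the original word at no greater cost. Thus the substitution preserves the norm of every element of norm less than $N$.

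Given any weighted free group, use the weights $\lceil sw(x)\rceil$ and apply both substitutions, with $N=s^2$. The norm of the image of each fixed $g$, divided by $s$, tends to $\|g\|$. Compose with $\phi_k$, and let $k=k(s)$ tend to infinity slowly enough.
\end{proof}

Now consider an expression
\[
W=g_0z^{\epsilon_1}g_1\cdots z^{\epsilon_n}g_n,\qquad g_i\in\Gamma,\quad \epsilon_i=\pm1,
\]
for an element of $\Gamma*\langle z\rangle$. A folding $\mathcal F$ of $W$ means a folding of its $z$-letters. Let $u(\mathcal F)$ be the number of unpaired $z$-letters. The arcs cut the half-plane into regions. For a region $R$, let $g_R$ be the product, from left to right, of the coefficients $g_i$ on its boundary.

\begin{lemma}\label{letter}
Let $\nu$ be approximable and let $\tau>0$. There is an approximable seminorm $\nu^\tau$ on $\Gamma*\langle z\rangle$ such that, for every expression $W$,
\[
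\nu^\tau(W)=\min_{\mathcal F}\Big(\tau\,u(\mathcal F)+\sum_R\nu(g_R)\Big).
\]
In particular, $\nu^\tau$ extends $\nu$ and $\nu^\tau(z)=\tau$.
\end{lemma}

\begin{proof}
Extend $\phi_k$ to $P*\langle z\rangle$ by sending $z$ to a new letter of weight $\tau$. A folding of the image of $p_0z^{\epsilon_1}p_1\cdots z^{\epsilon_n}p_n$ consists of a folding $\mathcal F$ of the $z$-letters and, independently, a folding of the word in each region. So the image has norm
\[
\min_{\mathcal F}\Big(\tau\,u(\mathcal F)+\sum_R\|\phi_k(p_R)\|\Big).
\]
There are finitely many $\mathcal F$, so this converges to the stated formula with $g_i=\pi(p_i)$. The limit is a seminorm on $P*\langle z\rangle$ vanishing on $\ker\pi$, so it descends to $\Gamma*\langle z\rangle$.
\end{proof}

\section{Adding translation lengths}

The constructions in this section develop two ideas of Nie \cite{Nie}: twisting by long words that almost commute with a given element, and alternating different twists.

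\subsection{Almost invariant lists}

We need an ordered form of F\o lner's condition. Let $\mathbf c=(c_1,\dots,c_M)$ be a non-empty list of elements of a group $C$, with repetitions allowed. For $c\in C$, let $D(c,\mathbf c)$ be $1/M$ times the least number of insertions and deletions that turn $c\mathbf c=(cc_1,\dots,cc_M)$ into $\mathbf c$.

\begin{lemma}\label{folner}
If $C$ is solvable, then for every finite $K\subset C$ and $\eta>0$ there is a list $\mathbf c$ with $D(c,\mathbf c)\le\eta$ for all $c\in K$.
\end{lemma}

\begin{proof}
The function $D(\cdot,\mathbf c)$ is subadditive and invariant under inversion. So it suffices to treat finite subsets of a generating set.

Suppose that $C'\lhd C$ has the stated property and that $C=\langle C',t\rangle$. For a list $\mathbf c'$ in $C'$, let $\mathbf c$ be the concatenation of $\mathbf c',t\mathbf c',\dots,t^{N-1}\mathbf c'$. Then
\[
D(t,\mathbf c)\le\frac2N,\qquad
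D(c,\mathbf c)\le\max_{0\le j<N}D(t^{-j}ct^j,\mathbf c')\quad(c\in C').
\]
Choosing first $N$ and then $\mathbf c'$ shows that $C$ has the property. The property also passes to directed unions. It therefore passes from $[C,C]$ to $C$, and the lemma follows by induction on the derived length.
\end{proof}

\subsection{One tree}

Call a simplicial $\Gamma$-tree $T$ \emph{admissible} if the action has no inversions, one orbit of edges, and solvable edge stabilizers. Put $\ell_T(g)=\min_v d(v,gv)$, where $v$ runs over the vertices.

\begin{proposition}\label{onetree}
Let $\nu$ be approximable, let $T$ be admissible, and let $\lambda>0$. Then $\nu'=(\nu+\lambda\ell_T)^\flat$ is approximable.
\end{proposition}

\begin{proof}
Fix a vertex $o$ and an oriented edge $e$, with stabilizer $C$. Every oriented edge has the form $(be)^{\epsilon}$ with $b\in\Gamma$ and a unique $\epsilon=\pm1$, where the exponent $-1$ reverses orientation. Write $z_b=bzb^{-1}\in\Gamma*\langle z\rangle$.

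\smallskip\noindent\emph{Step 1: an element commuting with $C$.}
By Lemma \ref{folner}, choose lists $\mathbf c_k$ in $C$ with $D(c,\mathbf c_k)\to0$ for every $c\in C$. If $\mathbf c_k=(c_1,\dots,c_M)$, put
\[
Z_k=z_{c_1}\cdots z_{c_M},\qquad \tau_k=\lambda/M .
\]
Let $\sigma_k$ be the pullback of $\nu^{\tau_k}$ under the homomorphism $\Gamma*\langle t\rangle\to\Gamma*\langle z\rangle$ that fixes $\Gamma$ and sends $t$ to $Z_k$. By \eqref{basic},
\[
\sigma_k|_\Gamma=\nu,\qquad \sigma_k(t)\le\lambda,\qquad
\sigma_k([c,t])\le\lambda D(c,\mathbf c_k)\quad(c\in C).
\]
After passing to a subsequence, the $\sigma_k$ converge pointwise. The limit descends to an approximable seminorm $\sigma$ on
\[
\widehat\Gamma=\langle\Gamma,t\mid [c,t]=1,\ c\in C\rangle .
\]

\smallskip\noindent\emph{Step 2: twisting.}
Label the oriented edge $(be)^\epsilon$ by $bt^\epsilon b^{-1}\in\widehat\Gamma$. This is well defined. Let $t(v,v')$ be the product of the labels along a path from $v$ to $v'$. It is independent of the path, and $t(gv,gv')=g\,t(v,v')\,g^{-1}$. Hence
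\[
\theta(g)=t(o,go)\,g
\]
defines a homomorphism $\Gamma\to\widehat\Gamma$. The seminorm $\sigma\circ\theta$ is approximable, and we show that it equals $\nu'$.

For every vertex $v$ we have $\theta(g)=t(o,v)\cdot t(v,gv)g\cdot t(o,v)^{-1}$. Thus $\sigma\circ\theta\le\nu+\lambda\ell_T$. Since $\sigma\circ\theta$ is a seminorm, $\sigma\circ\theta\le\nu'$.

\smallskip\noindent\emph{Step 3: folding a path.}
Let $(b_1e)^{\epsilon_1}\cdots(b_ne)^{\epsilon_n}$ be an edge path, not necessarily reduced, with vertices $o=v_0,\dots,v_n=ho$. We claim that every folding $\mathcal G$ of the expression $z_{b_1}^{\epsilon_1}\cdots z_{b_n}^{\epsilon_n}h$ satisfies
\begin{equation}\label{path}
\nu'(h)\le\lambda\,u(\mathcal G)+\sum_R\nu(g_R).
\end{equation}
Here the coefficients are $b_1,\ b_1^{-1}b_2,\ \dots,\ b_n^{-1}h$.

We induct on the number of arcs. If there are none, the only region has product $h$, and $\ell_T(h)\le n=u(\mathcal G)$.

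Otherwise take an innermost arc, joining positions $i<j$. The region under it has product $b_i^{-1}b_j$, which is conjugate to $p=b_jb_i^{-1}$. Since $\epsilon_j=-\epsilon_i$, the element $p$ sends the $i$-th edge to the reverse of the $j$-th edge. So $pv_i=v_{j-1}$ and $pv_{i-1}=v_j$. The first equality gives
\[
\nu'(p)\le\nu(b_i^{-1}b_j)+\lambda(j-i-1),
\]
and $j-i-1$ is the number of unpaired letters under the arc. Remove the arc, its two letters, and everything between them. What remains is
\[
z_{b_1}^{\epsilon_1}\cdots z_{b_{i-1}}^{\epsilon_{i-1}}\;
z_{p^{-1}b_{j+1}}^{\epsilon_{j+1}}\cdots z_{p^{-1}b_n}^{\epsilon_n}\;p^{-1}h .
\]
This is the expression of a path from $o$ to $p^{-1}ho$, because $p^{-1}v_j=v_{i-1}$. The products of the other regions are unchanged. Now \eqref{path} follows from the induction hypothesis and $\nu'(h)\le\nu'(p)+\nu'(p^{-1}h)$.

\smallskip\noindent\emph{Step 4: the lower bound.}
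Fix $g$ and a path $(a_1e)^{\epsilon_1}\cdots(a_ne)^{\epsilon_n}$ from $o$ to $go$. Then $\sigma(\theta(g))=\lim_k\nu^{\tau_k}(W_k)$, where
\[
W_k=(a_1Z_ka_1^{-1})^{\epsilon_1}\cdots(a_nZ_ka_n^{-1})^{\epsilon_n}\,g .
\]
Fix $k$. The expression $W_k$ has $n$ blocks of $M$ letters each. Every letter of the $i$-th block has the form $z_b^{\epsilon_i}$ with $be=a_ie$. Let $\mathcal F$ be any folding of $W_k$.

Each arc joins a positive block to a negative block. So the arcs form a bipartite multigraph on the blocks, with degrees at most $M$. By K\"onig's edge-colouring theorem, such a multigraph is a union of $M$ matchings. Let $\mathcal G\subset\mathcal F$ be the largest of these. The number of blocks it misses is
\[
n-2|\mathcal G|\le n-\frac{2|\mathcal F|}{M}=\frac{u(\mathcal F)}M .
\]

Erase the arcs outside $\mathcal G$ one at a time. Each erasure merges two regions, with products of the form $uw$ and $v$, into one with product $uvw$. By \eqref{basic}, $\sum_R\nu(g_R)$ does not increase. Next keep one $z$-letter in each block, choosing the endpoint of $\mathcal G$ if there is one, and delete the others. This changes no region product.

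We are left with a folded expression of the kind treated in Step 3, with $h=g$ and at most $u(\mathcal F)/M$ unpaired letters. By \eqref{path},
\[
\nu'(g)\le\tau_k\,u(\mathcal F)+\sum_{R\text{ region of }\mathcal F}\nu(g_R).
\]
Lemma \ref{letter} gives $\nu'(g)\le\nu^{\tau_k}(W_k)$ for every $k$. Hence $\nu'\le\sigma\circ\theta$.
\end{proof}

\subsection{Several trees}

If we apply Proposition \ref{onetree} to several trees in turn, each tree may use a different factorization of $g$. To force a common factorization, we interleave many small steps, as in the Lie--Trotter product formula.

\begin{proposition}\label{trotter}
Suppose that $\Gamma$ has an approximable seminorm $\nu_*$ with $\nu_*(g)\ge1$ for all $g\ne1$. Let $\ell=\sum_{j=1}^d\lambda_j\ell_{T_j}$, with $T_j$ admissible and $\lambda_j>0$. Then $\ell^\flat$ is approximable.
\end{proposition}

\begin{proof}
Fix $r\ge1$. Let $f_1,\dots,f_{rd}$ consist of $r$ consecutive \emph{rounds}, each equal to the list $\lambda_1\ell_{T_1}/r,\dots,\lambda_d\ell_{T_d}/r$. Put
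\[
\nu_0=\nu_*/\sqrt r,\qquad \nu_s=(\nu_{s-1}+f_s)^\flat\quad(1\le s\le rd).
\]
These seminorms are approximable by Proposition \ref{onetree}. We show that $\nu_{rd}(g)\to\ell^\flat(g)$ as $r\to\infty$, for each $g\ne1$.

We have $\nu_{rd}\le\nu_*/\sqrt r+\ell$. Applying this to the factors of any fixed factorization of $g$ gives $\limsup_r\nu_{rd}(g)\le\ell^\flat(g)$.

For a factorization $\mathcal P$ of $g$, write $f(\mathcal P)$ for the sum of a function $f$ over its factors. Start with $\mathcal P_{rd+1}=(g)$. For $s=rd,\dots,1$, use the definition of $\nu_s$ to split each factor of $\mathcal P_{s+1}$ into non-trivial factors, so that the resulting factorization $\mathcal P_s$ satisfies
\[
\nu_{s-1}(\mathcal P_s)+f_s(\mathcal P_s)\le\nu_s(\mathcal P_{s+1})+\frac1{r^2d}.
\]
Summing over $s$ gives
\begin{equation}\label{telescope}
\nu_0(\mathcal P_1)+\sum_{s=1}^{rd}f_s(\mathcal P_s)\le\nu_{rd}(g)+\frac1r .
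\end{equation}
The right side is at most $B=\nu_*(g)+\ell(g)+1$. So $\mathcal P_1$ has at most $B\sqrt r$ factors. Whenever $\mathcal P_s\ne\mathcal P_{s+1}$, the former has more factors. Hence in at least $r-B\sqrt r$ rounds, $\mathcal P_s$ equals a single factorization $\mathcal P$ throughout the round. Such a round contributes $\ell(\mathcal P)/r\ge\ell^\flat(g)/r$ to \eqref{telescope}. Therefore
\[
\nu_{rd}(g)\ge\Big(1-\frac B{\sqrt r}\Big)\ell^\flat(g)-\frac1r . \qedhere
\]
\end{proof}

The next proposition and Lemma \ref{realize} prove Theorem \ref{C}.

\begin{proposition}\label{lines}
If $\ell$ is a line length on a countable group, then $\ell^\flat$ is approximable.
\end{proposition}

\begin{proof}
By \eqref{lift}, we may replace the group by its image $\overline\Gamma$ in $\operatorname{Isom}(\R)^d$, and then by any countable group that surjects onto $\overline\Gamma$. We use the solvable group
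\[
\Gamma=\{(\gamma,n)\in\overline\Gamma\times\Z^d :
\text{for each $j$, $\gamma_j$ is a reflection if and only if $n_j$ is odd}\}.
\]
After rescaling the lines and the $\lambda_j$, we may assume that every non-trivial translation $\gamma_j$ has length at least $1$.

Let $\rho\colon\Gamma\to\operatorname{Isom}(\R)$ have discrete image. If the image is finite, then $\ell_\R\circ\rho=0$. Otherwise the image is infinite cyclic or infinite dihedral. Take as vertices one orbit in the first case, and the fixed points of the reflections in the second. This makes $\R$ an admissible tree $T$, and $\ell_\R\circ\rho$ is a positive multiple of $\ell_T$. By Proposition \ref{trotter}, it remains to construct $\nu_*$.

Start with the zero seminorm and apply the operation $\nu\mapsto(\nu+\ell_\R\circ\rho)^\flat$ in $2d$ steps. Take for $\rho$ first the translation actions by $n_1,\dots,n_d$, and then the actions by $\gamma_1,\dots,\gamma_d$. Each step preserves approximability and can only increase the seminorm.

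After the first $d$ steps the seminorm is at least $\max_j|n_j|$. Now let $g$ have $\gamma_j\ne1$. Every factorization of $g$ has a factor whose $j$-th isometry is non-trivial. If that isometry is a reflection, the factor has odd $n_j$ and already has seminorm at least $1$. If it is a translation, its length is at least $1$. So $g$ has seminorm at least $1$ after the step for $\gamma_j$. The final seminorm is therefore at least $1$ on $\Gamma\setminus\{1\}$.
\end{proof}

\section{Torsion from Fourier analysis}

Let $G=(\Z/2)^m$ with $m\ge1$. For $f\colon G\to\R$, let $\E f$ be the mean of $f$. For a character $\chi\colon G\to\{\pm1\}$, let $\hat f(\chi)=\E(f\chi)$. Put
\[
|f|_*=\sum_{\chi\ne1}|\hat f(\chi)| .
\]
Let $\Lambda_m=\Z^G\rtimes G$, where $(xf)(y)=f(x+y)$. We regard $\Z^G$ and $G$ as subgroups and write $\Z^G$ additively. Let $\delta_x$ be the indicator function of $x\in G$.

For each $\chi\ne1$, let $(f,x)\in\Lambda_m$ act on $\R$ by
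\[
u\longmapsto\chi(x)u+\hat f(\chi).
\]
This action has discrete image, since $\hat f(\chi)\in2^{-m}\Z$. Giving all these lines weight $1$, we obtain the line length
\begin{equation}\label{lm}
\ell_m(f,x)=\sum_{\chi\ne1,\ \chi(x)=1}|\hat f(\chi)|=\tfrac12\,|f+xf|_* .
\end{equation}

\begin{lemma}\label{wreath}
Let $f\in\Z^G$.
\begin{enumerate}
\item If $\sum_yf(y)=2^{m-1}a+b$ with $a,b\in\Z$, then $\ell_m^\flat(f)\le|b|$.
\item $\ell_m^\flat(f)\ge\frac12\inf\{|h|_* : h\in\Z^G,\ \E h=2\E f\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The seminorm $\ell_m^\flat$ vanishes on $G$, hence on the commutators $[\delta_0,x]=\delta_0-\delta_x$. These generate the functions with sum zero. Let $H<G$ have index $2$ and let $x\notin H$. Then $1_H+x1_H$ is constant, so $\ell_m(1_H,x)=0$, and thus $\ell_m^\flat(1_H)=0$. Finally, $f-a1_H-b\delta_0$ has sum zero and $\ell_m(\delta_0)<1$.

(2) The map $(f,x)\mapsto\E f$ is a homomorphism. If $f=\prod_i(f_i,x_i)$, then $h=\sum_i(f_i+x_if_i)$ has mean $2\E f$. By \eqref{lm}, $|h|_*\le2\sum_i\ell_m(f_i,x_i)$.
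\end{proof}

The next lemma is a weak form of the quantitative idempotent theorem of Green and Sanders \cite{GS}. We include a direct proof.

\begin{lemma}\label{dyadic}
Let $\alpha\in\R\setminus\Z[1/2]$ and $R>0$. There is $\eta>0$, independent of $m$, such that every $h\in\Z^G$ with $|h|_*\le R$ satisfies $|\E h-\alpha|\ge\eta$.
\end{lemma}

\begin{proof}
The numbers $d_k=\operatorname{dist}(\alpha,2^{-k}\Z)$ are positive and non-increasing. Put $I=\lceil4R\rceil$, and choose integers $0=k_0<k_1<\dots<k_I$ with $4R/\sqrt{k_{i+1}}\le d_{k_i}/2$. We show that $\eta=d_{k_I}/2$ works.

Order the non-trivial characters by decreasing $|\hat h(\chi)|$. Let $V_k$ be the group generated by the first $k$ of them, or by all of them if there are fewer than $k$. Put $h_k=\sum_{\chi\in V_k}\hat h(\chi)\chi$. This function is constant on the cosets of a subgroup whose index divides $2^k$. For $k\ge1$ and $\chi\notin V_k$ we have $|\hat h(\chi)|\le R/k$. So Parseval's identity gives
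\[
\E(h-h_k)^2\le R^2/k .
\]

The $I$ sets $V_{k_{i+1}}\setminus V_{k_i}$ are disjoint, so the sum of $|\hat h|$ over one of them is at most $1/4$. Write $k=k_i$ and $k'=k_{i+1}$ for this one. Then $|h_k-h_{k'}|\le1/4$ everywhere.

Let $v=\lfloor h_k+\frac12\rfloor$. Then $\E v\in2^{-k}\Z$ and $|v-h_{k'}|\le3/4$. Since $h-v$ is integer-valued, it follows that $|h-v|\le4|h-h_{k'}|$ everywhere. By the Cauchy--Schwarz inequality,
\[
|\E h-\E v|\le4R/\sqrt{k'}\le d_k/2 .
\]
Hence $|\E h-\alpha|\ge d_k/2\ge\eta$.
\end{proof}

\begin{proposition}\label{gadget}
Let $n>1$ be a prime power. There is a sequence of triples $(\Lambda,L,f)$, each with $\Lambda=\Lambda_m$, $L=c\,\ell_m$ and $f\in\Z^G$ for some $m\ge1$ and $c>0$, along which
\[
L^\flat(2jf)\longrightarrow
\begin{cases}0&\text{if }n\mid j,\\ \infty&\text{if }n\nmid j,\end{cases}
\qquad\text{for every }j\in\Z .
\]
\end{proposition}

\begin{proof}
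By the triangle inequality it suffices to treat $1\le j\le n$.

Suppose $n$ is odd, and put $f_m=\lfloor2^m/n\rfloor\delta_0$. Lemma \ref{wreath}(1) gives $\ell_m^\flat(2nf_m)\le2n$. For $0<j<n$, the numbers $2\E(2jf_m)$ tend to $4j/n\notin\Z[1/2]$ as $m\to\infty$. By Lemmas \ref{wreath}(2) and \ref{dyadic},
\[
K_m:=\min_{0<j<n}\ell_m^\flat(2jf_m)\longrightarrow\infty .
\]
Take $f=f_m$ and $c=(1+K_m)^{-1/2}$.

Suppose $n$ is a power of $2$. Fix $m$ with $2^m=4n$ and put $f=\delta_0$. Lemma \ref{wreath}(1) gives $\ell_m^\flat(2nf)=0$. For $0<j<n$ we have $2\E(2jf)=j/n\notin\Z$. An integer-valued $h$ with this mean is not constant, so $|h|_*\ge\max|h-\E h|\ge1/2$. Thus $\ell_m^\flat(2jf)\ge1/4$ by Lemma \ref{wreath}(2). Let $c\to\infty$.
\end{proof}

\section{Proofs of Theorem \ref{A} and Corollary \ref{B}}

\begin{proposition}\label{abelian}
Every seminorm $\mu$ satisfying \eqref{hyp} on a countable abelian group $A$ is approximable.
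\end{proposition}

\begin{proof}
By pulling back, we may assume that $A$ is free abelian. Fix a finite set $S\subset A$. It suffices to find approximable seminorms on $A$ that converge to $\mu$ on $S$.

Let $I$ be the finite set of pairs $(J,a)$ with $J\subset S$ and $a\in S\setminus\langle J\rangle$. For each $i=(J,a)\in I$, choose a prime power $n_i$ and a homomorphism $\xi_i\colon A\to\Z$ with
\[
\xi_i(J)\subset n_i\Z,\qquad \xi_i(a)\notin n_i\Z .
\]
These exist because $S$ lies in a finitely generated direct summand $A_0$, and the image of $a$ in $A_0/\langle J\rangle$ survives in a cyclic quotient of prime power order.

Let $(\Lambda^i,L_i,f_i)$ be the $k$-th triple given by Proposition \ref{gadget} for $n_i$. We suppress $k$ from the notation, and all limits below are as $k\to\infty$. Form
\[
\Gamma=\Big(\prod_{i\in I}\Lambda^i\Big)\rtimes\Z^S .
\]
Here the basis element $y_q$ of $\Z^S$, for $q\in S$, acts on $\Lambda^i$ by $(f,x)\mapsto(-f,x)$ if $n_i\nmid\xi_i(q)$, and trivially otherwise.

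The action of $\Lambda^i$ on each of its lines extends to $\Gamma$. The other factors act trivially, and $y_q$ acts by $u\mapsto-u$ if $n_i\nmid\xi_i(q)$ and trivially otherwise. Give these lines the weights they have in $L_i$. For each $q\in S$, add a line of weight $\mu(q)/2$ on which $g$ translates by its $y_q$-exponent $e_q(g)$. The resulting line length $\ell$ on $\Gamma$ satisfies
\[
\ell|_{\Lambda^i}=L_i,\qquad \ell(y_q)=\mu(q)/2 .
\]
Define a homomorphism $\iota\colon A\to\Gamma$ by $\iota(a)=(2\xi_i(a)f_i)_{i\in I}$. By Proposition \ref{lines}, $\ell^\flat\circ\iota$ is approximable. We show that $\ell^\flat(\iota(a))\to\mu(a)$ for every $a\in S$.

\smallskip\noindent\emph{Upper bound.}
Let $v\in\prod_i\Lambda^i$ have $i$-th component $\xi_i(a)f_i$ if $n_i\nmid\xi_i(a)$, and trivial $i$-th component otherwise. Then $[v,y_a]=v^2$, which agrees with $\iota(a)$ in the components with $n_i\nmid\xi_i(a)$. By \eqref{basic} and Proposition \ref{gadget},
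\[
\ell^\flat(\iota(a))\le2\ell(y_a)+\sum_{i:\ n_i\mid\xi_i(a)}L_i^\flat(2\xi_i(a)f_i)=\mu(a)+o(1).
\]

\smallskip\noindent\emph{Lower bound.}
Let $\iota(a)=g_1\cdots g_r$. Let $J$ be the set of $q\in S$ such that $e_q(g_s)\ne0$ for some $s$. Since $\sum_se_q(g_s)=0$, we have $\sum_s|e_q(g_s)|\ge2$ for each $q\in J$. Thus
\[
\sum_s\ell(g_s)\ge\sum_{q\in J}\mu(q).
\]
If $a\in\langle J\rangle$, the right side is at least $\mu(a)$ by \eqref{hyp}.

Otherwise $i=(J,a)$ belongs to $I$. All the $g_s$ lie in the subgroup $(\prod_{i'}\Lambda^{i'})\rtimes\Z^J$. Since $\Z^J$ acts trivially on $\Lambda^i$, the group $\Lambda^i$ is a direct factor of this subgroup. Projecting to it does not change the actions on the lines of $\Lambda^i$. Hence
\[
\sum_s\ell(g_s)\ge L_i^\flat(2\xi_i(a)f_i),
\]
and the right side tends to infinity. As $I$ is finite, $\ell^\flat(\iota(a))\ge\mu(a)$ for all large $k$.
\end{proof}

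\begin{proof}[Proof of Theorem \ref{A}]
Proposition \ref{abelian} and Lemma \ref{realize} give an isometric homomorphism on a countable dense subgroup of $A$. It extends to $A$ because $\Cone(F)$ is complete and its metric is bi-invariant.
\end{proof}

\begin{proof}[Proof of Corollary \ref{B}]
(1) The cone has cardinality at most $2^{\aleph_0}$. Conversely, let $A=(\Q\oplus\Q/\Z)^{\N}$, with $\mu(a)=2^{-\min\{i\,:\,a_i\ne0\}}$ for $a\ne0$. This group is separable and satisfies \eqref{hyp}, so it embeds in the cone. It is divisible, and its torsion-free rank and all its $p$-ranks equal $2^{\aleph_0}$. It therefore contains every abelian group of cardinality at most $2^{\aleph_0}$. For the second assertion, apply Theorem \ref{A} to the metric with values $0$ and $1$.

(2) Apply Proposition \ref{abelian} and Lemma \ref{realize} with $A=P=\Z$, where $\mu(j)=0$ if $n\mid j$ and $\mu(j)=1$ otherwise. Put $g_s=\psi_s(1)$.

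(3) We use Graev's construction. Let $A$ be the group of finite subsets of even size of the given space, under symmetric difference. Let $\mu(a)$ be the least total length of a perfect matching of $a$. This defines a separable invariant metric, and \eqref{hyp} holds because $2A=0$. For a fixed point $x_0$, the map $x\mapsto\{x_0\}\mathbin{\triangle}\{x\}$ is isometric.
\end{proof}

\section{Proof of Theorem \ref{D}}

By a \emph{tower} over $G_0$ we mean the last term of a chain $G_0\le G_1\le\dots\le G_h$ in which each $G_{i+1}$ retracts onto $G_i$ and has one of the following forms:
\begin{enumerate}
\item[(a)] $\langle G_i,t\mid[c,t]=1,\ c\in C\rangle$, for a possibly trivial subgroup $C\le G_i$;
\item[(b)] $G_i$ with finitely many new generators $x_j,y_j,z_j$ and one relator
\[
\prod_j[x_j,y_j]\prod_jz_j^{-1}c_jz_j\cdot d
\qquad\text{or}\qquad
\prod_jx_j^2\prod_jz_j^{-1}c_jz_j\cdot d,
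\]
where $c_j,d\in G_i$ and the $y_j$ are absent in the second case.
\end{enumerate}
This class contains the NTQ groups of Kharlampovich and Myasnikov, also called residually free towers. Their decomposition theorem (\cite{KM}; see also \cite[\S4.2]{KMsurvey}) therefore gives the following statement.

\begin{quote}\itshape
Let $\mathcal S$ be a finite system of equations over $F$ in variables $X$. There are finitely many towers $T$ over $F$, with homomorphisms $\langle F,X\mid\mathcal S\rangle\to T$ fixing $F$, such that every solution $\langle F,X\mid\mathcal S\rangle\to F$ factors through one of these homomorphisms.
\end{quote}

\begin{proof}[Proof of Theorem \ref{D}]
(1) In a tower, the retraction splits $H_1(G_{i+1})$ as the direct sum of $H_1(G_i)$ and the cokernel of $H_1(G_i)\to H_1(G_{i+1})$. The presentations show that this cokernel is free abelian, apart from at most one summand $\Z/2$. So for a tower $T$ over $F$, the torsion of $H_1(T)$ is killed by $2$.

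Apply the decomposition theorem to the equation $x^n=\prod_{j=1}^k[u_j,v_j]$. In each of the resulting towers $T$, the image $\hat x$ of $x$ satisfies $\hat x^n\in[T,T]$. Hence $\hat x^{\gcd(n,2)}\in[T,T]$. The largest of the finitely many commutator lengths of these elements bounds $\cl(g^{\gcd(n,2)})$ for every solution $x=g$.

The last assertion of the theorem follows, because a sequence lies in the commutator subgroup of $F^{\N}$ exactly when its terms have bounded commutator length.

(2) We first show that a tower over the trivial group has no non-trivial element of odd order. By induction, it suffices to prove this for the kernel of some retraction $G_{i+1}\to G_i$.

In case (a), the kernel acts freely on the Bass--Serre tree, so it is free. In case (b), $G_{i+1}$ is the fundamental group of a space obtained from $Y=K(G_i,1)$ by attaching a compact surface $\Sigma$ along its boundary. In the cover corresponding to the kernel, the preimage of $Y$ is its contractible universal cover. Collapsing this preimage leaves $\widehat\Sigma/\partial\widehat\Sigma$, where $\widehat\Sigma$ is a possibly disconnected cover of $\Sigma$. Up to homotopy, this space is obtained by capping the boundary circles of $\widehat\Sigma$ with discs and attaching a graph. So the kernel is a free product of a free group and fundamental groups of surfaces. Its torsion elements have order at most $2$.

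If $\|g^n\|\le k$, then $x=g$ extends to a solution of one of finitely many equations
\[
x^n=\prod_{j=1}^{k'}u_js_ju_j^{-1},
\]
where $k'\le k$ and each $s_j$ is a basis element of $F$ or its inverse. Let $T$ be one of the towers for such an equation. The quotient of $T$ by the normal closure of $F$ is a tower over the trivial group, and $\hat x^n=1$ in this quotient. As $n$ is odd, $\hat x$ lies in the normal closure of $F$. So $\hat x$ is a product of finitely many $T$-conjugates of basis elements and their inverses. Their number bounds $\|g\|$ for every solution that factors through $T$. Take the maximum over the finitely many equations and towers.
\end{proof}

\end{document}
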